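\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\T{\mathbb T}\def\Ade{\mathbb A}
\def\n{\mathfrak n}\def\h{\mathfrak h}\def\g{\mathfrak g}\def\cc{\mathfrak c}\def\q{\mathfrak q}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\one{\mathbf 1}
\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}\def\Ad{\operatorname{Ad}}\def\pr{\operatorname{pr}}
\def\ep{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
Two irreducible shifts of finite type are joined by a correspondence exactly when their entropies agree, or equivalently when their adjacency matrices have a nonzero nonnegative intertwiner. We extend both criteria to positive dimension. For products of shifts of finite type with hyperbolic automorphisms of tori, solenoids, nilmanifolds and nilpotent solenoids, existence is characterized by entropy and a condition on rational Lie algebras. For hyperbolic torus bundles over shifts of finite type, it is characterized by an intertwiner over $\Z_+[\GL_d(\Q)]$. For arbitrary irreducible Smale spaces we prove a cancellation law. Finally, no effective criterion covers all Smale spaces: the existence of a correspondence between two mixing Smale spaces of equal entropy is undecidable.
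\end{abstract}

\title{Existence of correspondences between Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Ruelle's Smale spaces \cite{Rue} are the compact dynamical systems that split locally into a contracting and an expanding coordinate. Deeley, Killough and Whittaker \cite{DKW} proposed a notion of generalized morphism between them, suited to Putnam's homology theory \cite{Put}. A \emph{correspondence} from $(X,\varphi)$ to $(Y,\psi)$ is a diagram of Smale spaces and factor maps
\[
(X,\varphi)\xleftarrow{\ \pi_u\ }(M,\mu)\xrightarrow{\ \pi_s\ }(Y,\psi)
\]
in which $\pi_u$ is u-bijective and $\pi_s$ is s-bijective. We write $X\preceq Y$ when one exists. This relation is transitive, and $X$ and $Y$ are \emph{cor-equivalent} if $X\preceq Y\preceq X$. This paper is about deciding when $X\preceq Y$.

For irreducible shifts of finite type the answer is \cite[Theorem 1.1]{DKW}, which rests on work of Furstenberg and Parry (see \cite{Par} and \cite[Theorem 8.3.8]{LM}):
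\begin{equation}\label{sft}
\Sigma_A\preceq\Sigma_B\iff h(\Sigma_A)=h(\Sigma_B)\iff FA=BF\text{ for some }F\neq0\text{ over }\Z_+ .
\end{equation}
Here $h$ is topological entropy. By \cite[Theorem 6.1]{DKW}, the first equivalence persists for irreducible $X$ and $Y$ if the unstable sets of $X$ and the stable sets of $Y$ are totally disconnected. That hypothesis makes $M$ a shift of finite type. Without it there are dimension obstructions \cite[Section 5.4]{DKW}, and we know of no earlier necessary and sufficient condition.

Our first theorem extends the entropy criterion. A \emph{hyperbolic pair} $(\n,A)$ is a finite-dimensional nilpotent Lie algebra over $\Q$ with an automorphism that has no complex eigenvalue of modulus one. We call $A$ \emph{contracting} (\emph{expanding}) if all its eigenvalues have modulus less (greater) than one. A hyperbolic pair determines a connected Smale space $S(\n,A)$, up to finite covers; see Section \ref{spaces}. Up to finite covers, these spaces include hyperbolic automorphisms of tori and solenoids, Anosov diffeomorphisms of infranilmanifolds, and inverse limits of expanding maps of closed manifolds.

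\begin{thm}\label{homog}
Let $X=\Sigma\times S(\n_X,A)$ and $Y=\Sigma'\times S(\n_Y,B)$, where $\Sigma$ and $\Sigma'$ are irreducible shifts of finite type. The following are equivalent.
\begin{enumerate}
\item $X\preceq Y$.
\item $h(X)=h(Y)$, and for some $n\geq1$ there is a hyperbolic pair, with Lie algebra $\h$, embedded in both $(\n_X,A^n)$ and $(\n_Y,B^n)$ so that
\begin{enumerate}
\item each of $\n_X$ and $\n_Y$ is the sum of $\h$ and the centralizer of $\h$;
\item $A^n$ is contracting on $\n_X/\h$ and $B^n$ is expanding on $\n_Y/\h$.
\end{enumerate}
\end{enumerate}
If $\n_X$ and $\n_Y$ are abelian, so that $A$ and $B$ are just rational matrices, these are also equivalent to:
\begin{enumerate}
\item[(3)] $h(X)=h(Y)$, and for some $n\geq1$ there is an integer matrix $F$ with $FA^n=B^nF$ which is injective on the real unstable subspace of $A$ and maps the real stable subspace of $A$ onto that of $B$.
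\end{enumerate}
\end{thm}

Within this class, \cite[Theorem 6.1]{DKW} is the case $\h=0$. The main point of the proof is that $M$, about which nothing algebraic is assumed, inherits an algebraic structure from the two legs together.

Our second theorem extends the matrix criterion. A square matrix $\bA$ over $\Z_+[\GL_d(\Z)]$ is a graph with edges labelled by toral automorphisms. It defines a skew product $X_\bA=\Sigma_\bA\times\T^d$. We call $\bA$ \emph{hyperbolic} if the graph is irreducible and the labels form a uniformly hyperbolic cocycle. Then $X_\bA$ is an irreducible Smale space.

\begin{thm}\label{bundle}
Let $\bA$ and $\bB$ be hyperbolic matrices over $\Z_+[\GL_d(\Z)]$ and $\Z_+[\GL_{d'}(\Z)]$. Then $X_\bA\preceq X_\bB$ if and only if $d=d'$ and $F\bA=\bB F$ for some nonzero matrix $F$ over $\Z_+[\GL_d(\Q)]$.
\end{thm}

For $d=d'=0$ this is the matrix criterion in \eqref{sft}. One would most like a criterion that applies to every irreducible Smale space and can be checked, as \eqref{sft} can. There is none.

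\begin{thm}\label{undec}
No algorithm decides, given hyperbolic matrices $\bA$ and $\bB$ over $\Z_+[\GL_{10}(\Z)]$, whether $X_\bA\preceq X_\bB$. This remains true for pairs of mixing spaces with $X_\bB\preceq X_\bA$, and hence with equal entropy. In particular, cor-equivalence is undecidable.
\end{thm}

One part of \eqref{sft} does survive with no hypothesis on stable or unstable sets: zero-dimensional direct factors matter only through their entropy.

\begin{thm}\label{cancel}
For irreducible Smale spaces $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $X\preceq Y$.
\item $h(X)=h(Y)$, and $X\times\Sigma\preceq Y\times\Sigma'$ for some irreducible shifts of finite type $\Sigma$ and $\Sigma'$.
\item $X\times Z\preceq Y\times Z$ for some irreducible Smale space $Z$.
\end{enumerate}
\end{thm}

Several of our tools have precedents. The adelic description of solenoids is that of Lind and Ward \cite{LW}, and Proposition \ref{linear} is in the tradition of Walters' rigidity theorems for maps of nilmanifolds \cite{Wal}. The fibres of $X_\bA$ along an orbit form an Anosov family in the sense of Arnoux and Fisher \cite{AF}. Intertwiners over commutative group rings occur in the finite equivalence theory of Markov chains; see Marcus and Tuncel \cite{MT}. Theorem \ref{undec} uses Mihailova's subgroup of a product of free groups \cite{Mih}. In Theorem \ref{cancel}, the idea of twisting a correspondence by a high power of the dynamics is borrowed from Deligne's conjecture on the trace formula \cite{Fuj}.

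Section \ref{prelim} collects background. Theorem \ref{cancel} is proved in Section \ref{seccancel}, Theorem \ref{homog} in Section \ref{sechomog}, Theorem \ref{bundle} in Section \ref{secbundle}, and Theorem \ref{undec} in Section \ref{secundec}. Section \ref{outlook} describes what is left open.

\section{Preliminaries}\label{prelim}

\subsection{Smale spaces and their maps}
For small $\ep>0$ put
\[
X^s(x,\ep)=\{x' : d(\varphi^jx,\varphi^jx')\leq\ep\text{ for all }j\geq0\},
\]
and define $X^u(x,\ep)$ using $j\le0$. These sets contract at a uniform exponential rate under $\varphi$ and $\varphi^{-1}$, respectively. For nearby points, $[x,y]$ is the unique point of $X^s(x,\ep)\cap X^u(y,\ep)$. The global stable and unstable sets are $X^s(x)$ and $X^u(x)$, with equivalence relations $\sim_s$ and $\sim_u$. Maps of Smale spaces are continuous and equivariant. A map is \emph{s-resolving} if it is injective on stable sets, and \emph{s-bijective} if it maps each stable set bijectively onto a stable set. Inverting the dynamics exchanges s with u and reverses $\preceq$; this is what we mean by symmetry.

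We use the following standard facts; see \cite[Chapter 2]{Put} and \cite[Chapter 7]{Rue}.
\begin{itemize}
\item Maps preserve brackets of nearby points. A nonempty closed invariant set containing the brackets of its sufficiently close pairs is a Smale space.
\item The non-wandering set has finitely many irreducible components. For a suitable power of the dynamics, all components are mixing and have fixed points. Stable and unstable sets are dense in a mixing Smale space. A proper closed invariant subset of an irreducible Smale space has smaller entropy.
\item Resolving factor maps are boundedly finite-to-one and preserve entropy. An s-resolving factor map between irreducible Smale spaces is s-bijective \cite[Theorems 2.5.3 and 2.5.8]{Put}.
\item An irreducible Smale space with totally disconnected stable sets is an s-bijective factor of an irreducible shift of finite type. (Apply \cite[Theorem 2.6.3]{Put} and restrict to a component of maximal entropy.)
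\end{itemize}

We also need the following known uniformity property and its unstable version.

\begin{lemma}\label{lift}
Let $\pi:M\to Y$ be s-bijective and let $\ep$ be small. There is $\delta>0$ such that for all $m\in M$ and $y'\in Y^s(\pi m,\delta)$, the point of $M^s(m)$ over $y'$ lies in $M^s(m,\ep)$. It depends continuously on $(m,y')$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $m_k\sim_sm_k'$ with $\delta_k\to0$. Move each pair forward to the last time at which its distance exceeds $\ep$, and pass to a limit. We obtain distinct points with the same image which are $\ep$-close at all positive times. This contradicts injectivity on stable sets. The lift is continuous because its graph is closed.
\end{proof}

\subsection{Powers and components}
Call a non-wandering Smale space \emph{isotypic} if its irreducible components are mutually conjugate. By the cyclic decomposition into mixing pieces, powers and products of irreducible Smale spaces are isotypic.

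\begin{lemma}\label{power}
Let $(X,\varphi)$ and $(Y,\psi)$ be isotypic, and let $X_0$ and $Y_0$ be irreducible components for $\varphi^n$ and $\psi^n$. Then $X\preceq Y$ if and only if $(X_0,\varphi^n)\preceq(Y_0,\psi^n)$. In that case the middle space of the latter correspondence can be chosen irreducible and, for suitable $n$, mixing with a fixed point.
\end{lemma}

\begin{proof}
Given a correspondence $M$, restrict to an irreducible component of $(M,\mu^n)$ of maximal entropy. Its images have full entropy, so they are components. The restricted maps are u-resolving and s-resolving, hence u-bijective and s-bijective. For suitable $n$ the component is mixing and has a fixed point.

Conversely, given a correspondence $M_0$ from $X_0$ to $Y_0$, form the tower $M_0\times\{0,\dots,n-1\}$ with the maps $(m,i)\mapsto\varphi^i\pi_u(m)$ and $(m,i)\mapsto\psi^i\pi_s(m)$. This is a correspondence between components of $X$ and $Y$. A disjoint union of copies gives $X\preceq Y$.
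\end{proof}

\section{Correspondences for general Smale spaces}\label{seccancel}

\begin{proof}[Proof of Theorem \ref{cancel}]
Taking one-point shifts shows that (1) implies (2). Under (2) we have $h(\Sigma)=h(\Sigma')$, so $\Sigma'\preceq\Sigma$ by \eqref{sft}, and (3) holds with $Z=\Sigma$.

Assume (3), with legs $\pi_u=(f,a):M\to X\times Z$ and $\pi_s=(g,b):M\to Y\times Z$. By Lemma \ref{power} we may suppose that $X$, $Y$ and $(Z,\zeta)$ are mixing and that $M$ has a fixed point $p$. Put
\[
M_n=\{m\in M:\zeta^na(m)=b(m)\}.
\]
This set is closed, invariant, and closed under brackets of nearby points. We show that $X\xleftarrow{f}M_n\xrightarrow{g}Y$ is a correspondence for large $n$.

Fix a small $\ep$. For $z\sim_uz'$ let
\[
\ell(z,z')=\inf\{k\in\Z:\zeta^{-k}z'\in Z^u(\zeta^{-k}z,\ep)\}.
\]
This equals $-\infty$ only when $z=z'$, and applying $\zeta$ raises it by one. Suppose $T$ is a self-map of an unstable set, or of a set $Z^u(z,\eta)$, which lowers $\ell$ by at least one. Then $T$ has a unique fixed point. Indeed, along an orbit $z_k$ we have $d(\zeta^jz_k,\zeta^jz_{k+1})\leq C\lambda^{k-j}$ for $j\leq k-C$, with constants $C$ and $\lambda<1$. So $z_k$ converges to a point $z_*$ of the domain with $\ell(z_k,z_*)\to-\infty$, and $z_*$ is fixed. Uniqueness is immediate.

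There is a constant $r$ such that
\begin{equation}\label{lip}
\ell(bm,bm')\leq\ell(am,am')+r\qquad\text{whenever }m\sim_um'\text{ and }fm=fm'.
\end{equation}
In fact, Lemma \ref{lift} and uniform continuity of $b$ give $r$ for which $\ell(am,am')\leq-r$ forces $\ell(bm,bm')\leq0$. Equivariance gives the rest.

Let $n>r$, $m\in M_n$ and $x'\in X^u(fm)$. For $z\in Z^u(am)$ let $m(z)$ be the point of $M^u(m)$ over $(x',z)$. It lies in $M_n$ exactly when $z$ is fixed by the self-map $z\mapsto\zeta^{-n}b(m(z))$ of $Z^u(am)$. By \eqref{lip} there is exactly one such $z$. Thus $f|_{M_n}$ is u-bijective. By symmetry $g|_{M_n}$ is s-bijective for large $n$.

Since stable and unstable sets are dense, it remains to show that $M_n\neq\varnothing$. For $z\in Z^u(ap,\eta)$, now let $m(z)$ be the point of $M^u(p)$ over $(fp,z)$. Choose $w\in Z^u(ap)$ very close to $bp$, and take $\eta$ very small. Then the holonomy $[\,\cdot\,,w]$ is defined on the points $b(m(z))$ and raises $\ell$ by at most a constant. As $ap$ is fixed, for large $n$ the map
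\[
z\longmapsto\zeta^{-n}[b(m(z)),w]
\]
preserves $Z^u(ap,\eta)$ and lowers $\ell$. Its fixed point yields $m\in M$ with $\zeta^na(m)\sim_sb(m)$. Every limit point of the forward orbit of $m$ belongs to $M_n$.
\end{proof}

\section{Correspondences for homogeneous Smale spaces}\label{sechomog}

\subsection{The spaces $S(\n,A)$}\label{spaces}
Let $(\n,A)$ be a hyperbolic pair. For a commutative $\Q$-algebra $k$, let $N(k)$ be $\n\otimes k$ with the Baker--Campbell--Hausdorff product. Let $\Ade$ be the adeles of $\Q$, and write $g_\infty$ for the real component of $g\in N(\Ade)$. Then $N(\Q)$ is a cocompact lattice in $N(\Ade)$, and $N(\R)N(\Q)$ is dense.

At each place, split the Lie algebra into three subalgebras according as the eigenvalues of $A$ have absolute value less than, equal to, or greater than one. This gives subgroups $N^s(\Ade)$, $N^0(\Ade)$ and $N^u(\Ade)$. The middle one has no real component and normalizes the other two, which involve only finitely many places. By induction along a central series, every element factors uniquely into its three parts, in any prescribed order, and at each place the factors depend polynomially on the element. In particular $N(\R)=N^s(\R)N^u(\R)$, and we write $\pr(su)=u$.

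A \emph{level} is a compact open subgroup $K$ of $N^0(\Ade)$ with $AK=K$. Levels exist because $A$ preserves a $\Z_p$-lattice in the neutral part at each prime $p$, and preserves the standard lattice for almost all $p$. Define
\[
S(\n,A)=K\backslash N(\Ade)/N(\Q),
\]
with the homeomorphism induced by $A$, and write $\langle g\rangle$ for the class of $g$.

By compactness, $(u,s)\mapsto\langle usg\rangle$ is a chart about $\langle g\rangle$ on a neighbourhood of the identity in $N^u(\Ade)\times N^s(\Ade)$ that does not depend on $g$. The dynamics replaces $(g,u,s)$ by $(Ag,Au,As)$. Hence it is expansive, the two coordinate axes are the local unstable and stable sets, and $[\langle g\rangle,\langle usg\rangle]=\langle sg\rangle$. An expansive homeomorphism with canonical coordinates is a Smale space for a compatible metric \cite{Red}. The space is connected and carries an invariant Haar probability measure of full support, so it is mixing.

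Iterating the charts shows that
\begin{equation}\label{stable}
s\longmapsto\langle sg\rangle\quad\text{is a bijection from $N^s(\Ade)$ onto the stable set of }\langle g\rangle,
\end{equation}
and similarly for unstable sets. We call $s_\infty$ the \emph{real displacement} from $\langle g\rangle$ to $\langle sg\rangle$. It does not depend on the representative $g$. The group $N(\R)$ acts locally freely by left translation. Every path in a local unstable set has the form $u_\tau x$, with $u_\tau$ a path in $N^u(\R)$. We use the same terms on $\Sigma\times S(\n,A)$, letting $N(\R)$ act trivially on $\Sigma$.

By \eqref{stable}, shrinking the level gives a finite covering which is both s- and u-bijective. So the choice of level does not affect $\preceq$. If $A$ preserves a lattice $\Gamma\subset N(\Q)$ of $N(\R)$, its closure in the finite adeles is a level, and we recover the nilmanifold $N(\R)/\Gamma$. If $A$ is expanding and $A\Gamma\subset\Gamma$, the neutral part of this closure gives the inverse limit of $N(\R)/\Gamma$. Anosov diffeomorphisms of infranilmanifolds and expanding maps of closed manifolds are finitely covered by these models \cite{Man,Gro}, so Theorem \ref{homog} applies to them as well.

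\subsection{Rigidity}
Let $X$ and $Y$ be as in Theorem \ref{homog}, and let $M$ be a correspondence from $X$ to $Y$. Using Lemma \ref{power}, replace all maps by powers, and $\Sigma$ and $\Sigma'$ by components, so that $M$ is mixing and has a fixed point $p$. We keep the letters $A$ and $B$. Put $G=N_X\times N_Y$ and $\alpha=(A,B)$, and let $\g=\g^s\oplus\g^u$ be the Lie algebra of $G(\R)$.

For $v\in U:=N_X^u(\R)$, let $vm$ be the point of $M^u(m)$ over $v\pi_u(m)$. This defines an action, which is continuous by Lemma \ref{lift}. Since $\pi_s$ takes paths in local unstable sets to such paths, there is a continuous map $c:M\times U\to N_Y^u(\R)$ with
\[
\pi_s(vm)=c(m,v)\pi_s(m),\qquad c(m,v'v)=c(vm,v')c(m,v),\qquad c(\mu m,Av)=Bc(m,v).
\]

\begin{lemma}\label{slide}
Let $m'\sim_sm$. Let $s$ and $t$ be the real displacements from $\pi_um$ to $\pi_um'$ and from $\pi_sm$ to $\pi_sm'$. Then for all $v\in U$,
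\[
c\big(m',\pr(vs^{-1})\big)=\pr\big(c(m,v)t^{-1}\big).
\]
\end{lemma}

\begin{proof}
Choose a path $v_\tau$, $0\le\tau\le1$, in $U$ from $1$ to $v$. Put $c_\tau=c(m,v_\tau)$ and $c'_\tau=\pr(c_\tau t^{-1})$. Then $c'_\tau tc_\tau^{-1}$ is a path in $N_Y^s(\R)$. Hence $y'_\tau=c'_\tau\pi_s(m')$ is forward asymptotic to $\pi_s(v_\tau m)$, uniformly in $\tau$.

Let $m'_\tau$ be the point of $M^s(v_\tau m)$ over $y'_\tau$, so that $m_0'=m'$. Lemma \ref{lift}, applied after a large iterate, shows that $m'_\tau$ is a continuous path, uniformly forward asymptotic to $v_\tau m$. For nearby $\tau$ and $\tau'$, the point $[m'_\tau,m'_{\tau'}]$ has image $[y'_\tau,y'_{\tau'}]=y'_\tau$. It therefore equals $m'_\tau$, because $\pi_s$ is s-resolving. So the path runs within local unstable sets, and $m'_\tau=u_\tau m'$ for a path $u_\tau$ in $U$ starting at $1$. Consequently $c(m',u_\tau)=c'_\tau$.

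For all large $j$, the $j$-th iterates of the paths $v_\tau\pi_u(m)$ and $u_\tau\pi_u(m')$ are uniformly close. At $\tau=0$, the real component of their difference in a chart is $A^js$. By continuity in $\tau$ it is $A^j(u_\tau sv_\tau^{-1})$ throughout. This is therefore bounded in $j$, so $u_\tau sv_\tau^{-1}\in N_X^s(\R)$. That is, $u_\tau=\pr(v_\tau s^{-1})$. Take $\tau=1$.
\end{proof}

\begin{prop}\label{linear}
There is a continuous homomorphism $L:N_X^u(\R)\to N_Y^u(\R)$ with $LA=BL$ and $c(m,v)=L(v)$ for all $m$ and $v$.
\end{prop}

\begin{proof}
First observe that a polynomial $P$ on $\g^s$ which is bounded on a set $E=\alpha E$ equals $P(0)$ on $E$. Indeed, for $e\in E$ the sequence $P(\alpha^{-j}e)-P(0)$, $j\geq0$, satisfies a linear recurrence whose roots all have modulus greater than one. Being bounded, it vanishes.

Let $Z_k$ be the upper central series of $N_X(\R)$ and let $U_k=U\cap Z_k$. We show by induction that $c(\,\cdot\,,v)$ is constant for $v\in U_k$; the case $k=0$ is trivial. Suppose this holds for $k$. The constant values then form a continuous homomorphism $L$ on $U_k$, which is linear in exponential coordinates.

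Fix $v\in U_{k+1}$. Since $v$ is central modulo $Z_k$, we have $\pr(vs^{-1})=z(s)v$, where $z(s)\in U_k$ is polynomial in $s$. For $m'\in M^s(p)$, Lemma \ref{slide} and the cocycle identity give
\[
c(m',v)=L(z(s))^{-1}\pr\big(c(p,v)t^{-1}\big).
\]
The right side is polynomial in $(s,t)$, and the left side is bounded because $M$ is compact. The set of pairs $(s,t)$ that occur is $\alpha$-invariant, because $p$ is fixed. So $c(m',v)=c(p,v)$ on the dense set $M^s(p)$, and hence on $M$.
\end{proof}

By symmetry there is a homomorphism $L':N_Y^s(\R)\to N_X^s(\R)$ with the analogous property. Let $R$ be the image of $M$ in $X\times Y$. It is closed and invariant, and both its projections are finite-to-one. It is preserved by the graphs of $L$ and $L'$, and so by the connected subgroup $H\subset G(\R)$ which they generate. The Lie algebra $\h_\R$ of $H$ is $\alpha$-invariant and has dimension at least
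\[
e:=\dim N_X^u(\R)+\dim N_Y^s(\R).
\]

\begin{lemma}\label{dimension}
Let $V\subset\g$ be a subspace with $\exp(V)r\subset R$ for some $r\in R$. Then $V$ projects injectively to each factor of $\g$, and $\dim V\leq e$.
\end{lemma}

\begin{proof}
A nonzero vector in the kernel of either projection would give an arc in a finite fibre of $R\to X$ or $R\to Y$.

The subspaces satisfying the hypothesis form a closed $\alpha$-invariant subset of the Grassmannian. Let $V_\infty$ be a limit point of $\alpha^jV$ as $j\to+\infty$. The iterates of $V\cap\g^s$ stay in $\g^s$, and those of a complement of it in $V$ approach $\g^u$. So $V_\infty=(V_\infty\cap\g^u)\oplus(V_\infty\cap\g^s)$. The first summand injects into the Lie algebra of $N_X^u(\R)$, and the second into that of $N_Y^s(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}, $(1)\Rightarrow(2)$]
The entropies agree because both legs are finite-to-one. We claim that
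\begin{equation}\label{rational}
\Ad(g_\infty^{-1})\h_\R\text{ is rational whenever }r=(\omega,\omega',\langle g\rangle)\in R .
\end{equation}
Put $J=g_\infty^{-1}Hg_\infty$, and let $J'$ be the smallest connected subgroup of $G(\R)$ that contains $J$ and has rational Lie algebra. Some one-parameter subgroup of $J$ lies in no proper rational subgroup of $J'$. Such a one-parameter group acts minimally on the quotient of $J'$ by any lattice of rational points \cite{AGH}. Apply this to the lattices cut out by arbitrarily small compact open subgroups of the finite adelic group. It follows that the closure of $JG(\Q)$ in $G(\Ade)$ contains $J'$. Since $Hg=gJ$ and $R$ is closed, $R$ contains $g_\infty J'g_\infty^{-1}r$. Lemma \ref{dimension} gives $\dim J'\leq e\leq\dim J$, which proves \eqref{rational}.

If $r$ is the image of $p$, then $g_\infty^{-1}\alpha(g_\infty)\in G(\Q)$. As $1$ is not an eigenvalue of $\alpha$, induction along a central series gives $g_\infty\in G(\Q)$. So $\h_\R=\h\otimes\R$ for a rational invariant subalgebra $\h$. By Lemma \ref{dimension} it embeds in $\n_X$ and in $\n_Y$. Over $\R$, the first image contains the unstable subspace and the second contains the stable subspace. This gives (b).

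For (a), let $y\in N_Y^u(\R)$ and choose $m$ over $y\pi_s(p)$. The backward orbit of $m$ converges to the finite invariant set $\pi_s^{-1}(\pi_sp)$, so $m\sim_up'$ for some $p'$ in that set. Fix, for each such $p'$, a representative $g'\in G(\Ade)$ of its image in $R$. Then the image of $m$ has a representative with real component $(x,y)g'_\infty$, for some $x\in N_X^u(\R)$.

By \eqref{rational}, the subspaces $\Ad((x,y)^{-1})\h_\R$ so obtained form a countable set. Hence the normalizer of $\h_\R$ in $G^u(\R)$ projects to a subgroup of countable index in $N_Y^u(\R)$. This projection is therefore onto at the level of Lie algebras. So for each unstable $\eta\in\n_Y\otimes\R$ there is an unstable $\xi\in\n_X\otimes\R$ such that $(\xi,\eta)$ normalizes $\h_\R$. Since $(\xi,L\xi)\in\h_\R$, the vector $(0,\eta-L\xi)$ also normalizes $\h_\R$. Its Lie brackets with $\h_\R$ lie in $\h_\R$ and have first coordinate zero, so they vanish.

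Thus every unstable vector of $\n_Y\otimes\R$ lies in the sum of the image of $\h_\R$ and its centralizer. The stable vectors already lie in that image. The centralizer is rational, so (a) holds for $\n_Y$. It holds for $\n_X$ by symmetry.
\end{proof}

\subsection{Constructing correspondences}

\begin{prop}\label{construct}
Let $(\n,B)$ be a hyperbolic pair and $\h$ an invariant subalgebra with centralizer $\cc$. Suppose that $\n=\h+\cc$ and that $B$ is expanding on $\q=\n/\h$. Then, for a suitable level on $\n$, there are an irreducible shift of finite type $\Sigma_0$ and an s-bijective factor map $S(\h,B)\times\Sigma_0\to S(\n,B)$.
\end{prop}

\begin{proof}
We omit $B$ from the notation and use capital letters for the groups of the Lie algebras. Choose levels for $\h$ and $\cc$. Their images under the surjections $\h\oplus\cc\to\n$ and $\cc\to\q$ are levels for $\n$ and $\q$. The stable sets of $S(\q)$ are totally disconnected, so there is an s-bijective factor map $f:\Sigma_0\to S(\q)$ from an irreducible shift of finite type.

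We lift $f$ equivariantly to $S(\cc)$. The kernel $Z$ of $C\to Q$ is central. The fibres of $S(\cc)\to S(\q)$ are the orbits of a free action of the compact connected abelian group $T=S(\h\cap\cc)$, taken with the induced level. The homomorphism $Z^s(\Ade)\times Z^u(\Ade)\to T$ is open, hence onto.

By Michael's theorem \cite{Mic}, a continuous map on a zero-dimensional compact metric space lifts through any continuous open surjection of complete metric spaces. Applying it twice gives a continuous lift $f_1:\Sigma_0\to S(\cc)$ of $f$ and a continuous map $\kappa=(\kappa^s,\kappa^u)$ into $Z^s(\Ade)\times Z^u(\Ade)$ with $Bf_1(\omega)=\kappa(\omega)f_1(\sigma\omega)$. The uniformly convergent series
\[
\beta(\omega)=\sum_{j\geq1}B^{j-1}\kappa^s(\sigma^{-j}\omega)-\sum_{j\geq0}B^{-j-1}\kappa^u(\sigma^j\omega)
\]
satisfies $\beta\circ\sigma=B\beta+\kappa$. So $\tilde f=\beta f_1$ is an equivariant lift.

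Multiplication $H\times C\to N$ is a homomorphism, so it defines an equivariant map $\Phi(x,\omega)=x\tilde f(\omega)$ into $S(\n)$. Fix representatives of $x$ and $\tilde f(\omega)$, and use the coordinates \eqref{stable}. For $\omega'\sim_s\omega$, let $s(\omega')\in C^s(\Ade)$ be the coordinate of $\tilde f(\omega')$. On the stable set of $(x,\omega)$, the map $\Phi$ is
\[
H^s(\Ade)\times\Sigma_0^s(\omega)\to N^s(\Ade),\qquad(k,\omega')\mapsto k\,s(\omega').
\]
Since $f$ is s-bijective, the $s(\omega')$ represent each element of $Q^s(\Ade)=N^s(\Ade)/H^s(\Ade)$ exactly once. So $\Phi$ is s-bijective. It is onto because stable sets are dense in $S(\n)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{homog}]
Assume (2) and pass to $n$-th powers. Proposition \ref{construct} and its symmetric form give irreducible shifts of finite type $\Sigma_0$ and $\Sigma_1$ with
\[
X\preceq\Sigma\times\Sigma_1\times S(\h),\qquad\Sigma'\times\Sigma_0\times S(\h)\preceq Y.
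\]
The isotypic shifts $\Sigma\times\Sigma_1$ and $\Sigma'\times\Sigma_0$ have equal entropy. By \eqref{sft} and Lemma \ref{power} there is a correspondence from the first to the second. Composing, and using Lemma \ref{power} again, gives (1).

In the abelian case, regard $\n_X$ and $\n_Y$ as $\Q[t]$-modules through $A^n$ and $B^n$. The conditions on $F$ in (3) say that its kernel is contracting and its cokernel is expanding. A module of finite length over a principal ideal domain has the same submodules as quotients, up to isomorphism. Given (2), compose a surjection $\n_X\to\h$ with the embedding in $\n_Y$ and clear denominators. Given (3), take $\h$ to be the image of $F$ and embed it in $\n_X$. In both cases $\ker F$ and $\n_X/\h$ have the same characteristic polynomial. So (2) and (3) are equivalent.
\end{proof}

\begin{cor}\label{nil}
Let $X$ and $Y$ be Anosov diffeomorphisms of infranilmanifolds, with hyperbolic pairs $(\n_X,A)$ and $(\n_Y,B)$. Then $X\preceq Y$ if and only if $(\n_X,A^n)\cong(\n_Y,B^n)$ for some $n\geq1$. In particular, $\preceq$ is symmetric on this class.
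\end{cor}

\begin{proof}
The eigenvalues of $A$ and $B$ are algebraic units, so every rational quotient has determinant $\pm1$. Condition (b) therefore forces $\n_X=\h=\n_Y$. The converse follows from Lemma \ref{power}.
\end{proof}

\begin{example}
Let $C\in\SL_2(\Z)$ be hyperbolic. The automorphisms $\left(\begin{smallmatrix}C&0\\0&C\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}C&I\\0&C\end{smallmatrix}\right)$ of $\T^4$ have the same entropy, the same zeta function, and the same stable and unstable dimensions. By Corollary \ref{nil} there is no correspondence between them in either direction.
\end{example}

\begin{example}
Condition (a) cannot be dropped. Let $Y$ come from the Heisenberg algebra with $B=\operatorname{diag}(2,2,4)$, and let $\Sigma_{[k]}$ be the full $k$-shift. Taking $\h$ to be the centre gives $\Sigma_{[4]}\times S(\Q,4)\preceq Y$. The space $X=\Sigma_{[2]}\times S(\Q^2,\operatorname{diag}(2,4))$ also has entropy $\log16$, and (b) holds exactly when $\h$ is all of $\Q^2$. But an abelian plane in the Heisenberg algebra is its own centralizer, so $X\not\preceq Y$.
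\end{example}

\section{Correspondences for torus bundles}\label{secbundle}

From now on, group elements act on row vectors. The graph of a matrix $\bA$ over $\Z_+[\GL_d(\Z)]$ has one edge $e$ from $i$ to $j$, with label $g(e)$, for each group element in $\bA_{ij}$, counted with multiplicity. The map on $X_\bA=\Sigma_\bA\times\T^d$ is
\[
(\omega,x)\longmapsto(\sigma\omega,\,xg(\omega_0)).
\]
Hyperbolicity means that there is a continuous invariant splitting $\R^d=E^s(\omega)\oplus E^u(\omega)$, with uniform exponential contraction in forward and backward time, respectively. The space $E^s(\omega)$ depends only on $\omega_{\geq0}$, and $E^u(\omega)$ only on $\omega_{<0}$.

The bracket of $(\omega,x)$ and $(\tilde\omega,\tilde x)$ lies over $[\omega,\tilde\omega]$, at the local intersection of $x+E^s(\omega)$ and $\tilde x+E^u(\tilde\omega)$. This makes $X_\bA$ a Smale space. A stable set meets each fibre over a stable set of the base in a single coset of $E^s$. The product of the Parry and Haar measures is invariant and the fibres are connected. So $X_\bA$ is irreducible, and it is mixing if $\Sigma_\bA$ is.

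The map $E^s(\omega)\to\T^d$ is injective, because the iterates of a nonzero integer vector cannot tend to zero. Its image is dense. Otherwise a nonzero integral functional would vanish on $E^s(\omega)$, and its transports along the forward orbit would be nonzero integral functionals tending to zero. The same holds for $E^u(\omega)$.

\begin{prop}\label{cocycle}
Suppose $X_\bA\preceq X_\bB$. Then $d=d'$, and there are a correspondence $\Sigma_\bA\xleftarrow{\omega}M_0\xrightarrow{\omega'}\Sigma_\bB$ and a locally constant map $\theta:M_0\to\GL_d(\Q)$ such that
\begin{equation}\label{cohom}
\theta(m)\,g(\omega_0(m))=g(\omega'_0(m))\,\theta(\mu m).
\end{equation}
\end{prop}

\begin{proof}
Let $M$ be a correspondence, and let $\omega(m)$ and $\omega'(m)$ be the base coordinates of $\pi_um$ and $\pi_sm$. For $v\in E^u(\omega)$, let $m+v$ be the point of $M^u(m)$ over $\pi_um+v$. For $t\in E^s(\omega')$, let $m+t$ be the point of $M^s(m)$ over $\pi_sm+t$. These actions are jointly continuous by Lemma \ref{lift}, so they preserve $\omega$ and $\omega'$. Moreover
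\[
\pi_s(m+v)=\pi_sm+c(m,v),\qquad\pi_u(m+t)=\pi_um+c'(m,t)
\]
for continuous cocycles $c$ and $c'$ with values in $E^u(\omega')$ and $E^s(\omega)$.

For small $v$ and $t$, the point $[m+v,m+t]$ has images $\pi_um+v+c'(m,t)$ and $\pi_sm+c(m,v)+t$. It therefore equals both $(m+t)+v$ and $(m+v)+t$, and we have $c(m+t,v)=c(m,v)$. By subdivision, the two actions commute and this identity holds for all $v$ and $t$.

Every point near $m$ with the same $(\omega,\omega')$ is such a bracket, for a unique small $(v,t)$. So the orbits of $E^u(\omega)\times E^s(\omega')$ are open in the compact fibre of $(\omega,\omega')$. Hence each orbit $T$ is a torus, the quotient of this vector space by a lattice.

The closures of the $E^s(\omega')$-orbits in $T$ are the cosets of a subtorus, and $\pi_s$ maps each of them onto $\{\omega'\}\times\T^{d'}$. Since $\pi_s$ is finite-to-one, the subtorus is all of $T$. So $c(m,v)$ is independent of $m\in T$, and is thus linear in $v$. Therefore $\pi_s|_T$ is a finite affine covering of $\T^{d'}$. By symmetry $\pi_u|_T$ is a finite affine covering of $\T^d$. In particular $d=d'$, and we can define an invertible matrix $\theta(m)$ by
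\[
\big(c(m,v)+t\big)\theta(m)=v+c'(m,t).
\]
It is continuous in $m$, and it satisfies \eqref{cohom} by equivariance. If $\pi_s$ is at most $D$-to-one, then $D!\,\theta(m)$ is integral. So $\theta$ is rational and locally constant.

Let $M_0=\pi_u^{-1}(\Sigma_\bA\times\{0\})$. This is a Smale space, and $\omega:M_0\to\Sigma_\bA$ is a u-bijective factor map. Let $m\in M_0$ and $\tilde\omega'\sim_s\omega'(m)$. The points of $M^s(m)$ over $\tilde\omega'$ form one $E^s(\tilde\omega')$-orbit. As $c'$ is a linear isomorphism, $\pi_u$ maps this orbit bijectively onto the intersection of the stable set of $\pi_um$ with one fibre. That intersection contains the zero of the fibre. So exactly one point of the orbit lies in $M_0$. Thus $\omega':M_0\to\Sigma_\bB$ is s-bijective, and it is onto by irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Suppose $X_\bA\preceq X_\bB$, and take $M_0$ and $\theta$ from Proposition \ref{cocycle}. The future $\omega_{\geq0}$ is constant on small stable sets, and by Lemma \ref{lift} it is an open embedding on small open pieces of unstable sets. The past $\omega'_{<0}$ has the opposite properties. Hence $m\mapsto(\omega'_{<0},\omega_{\geq0})$ is a local homeomorphism from the compact space $M_0$ to the product of the one-sided path spaces. The sum of $\theta$ over a fibre of this map, taken in $\Z_+[\GL_d(\Q)]$, is therefore locally constant. Choose $r\ge1$ so that it depends only on $\omega'_{[-r,0)}$ and $\omega_{[0,r)}$.

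Fix a left-infinite path $\eta_i$ ending at each vertex $i$ of $\bB$, and a right-infinite path $\xi_j$ starting at each vertex $j$ of $\bA$. Put
\[
F^{k,l}_{ij}=\sum_{m:\ \omega'_{<-k}=\eta_i,\ \omega_{\geq l}=\xi_j}
g(\omega'_{-k})\cdots g(\omega'_{-1})\,\theta(m)\,g(\omega_0)\cdots g(\omega_{l-1}).
\]
By the choice of $r$, the matrix $F=F^{r,r}$ is nonzero, $F^{r,r+1}=F\bA$, and $F^{r+1,r}=\bB F$. By \eqref{cohom}, the bijection $m\mapsto\mu m$ matches the terms of $F^{r,r+1}$ with those of $F^{r+1,r}$. So $F\bA=\bB F$.

For the converse we adapt the construction in \cite[Theorem 8.3.8]{LM}. Given $F$, form a graph $\Gamma$ with one vertex $\nu$ for each term $\theta(\nu)$ of each entry of $F$, counted with multiplicity. The terms of $F\bA$ are pairs $(\nu,e)$ with $e$ an edge of $\bA$. Those of $\bB F$ are pairs $(e',\nu')$ with $e'$ an edge of $\bB$. In each entry, match the terms bijectively so that
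\begin{equation}\label{edge}
\theta(\nu)g(e)=g(e')\theta(\nu'),
\end{equation}
and draw an edge from $\nu$ to $\nu'$ for each matched pair. Sending this edge to $e$ is a graph map that is bijective on the edges leaving each vertex. Sending it to $e'$ is a graph map that is bijective on the edges entering each vertex. So $\Sigma_\Gamma$ is a correspondence from $\Sigma_\bA$ to $\Sigma_\bB$.

Let $\Lambda_\nu=\Z^d\cap\Z^d\theta(\nu)^{-1}$. By \eqref{edge}, $\Lambda_\nu g(e')=\Lambda_{\nu'}$. Place the torus $\R^d/\Lambda_\nu$ over the paths that visit $\nu$ at time zero, and let each edge act by $g(e')$. The resulting hyperbolic torus bundle is a Smale space $M$. The fibre maps $y\mapsto y\theta(\nu)$ and $y\mapsto y$ to $\T^d$ are finite coverings, bijective on each coset of $E^s$ and of $E^u$. Together with the maps on the base they give a correspondence $X_\bA\leftarrow M\to X_\bB$.
\end{proof}

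\section{Undecidability}\label{secundec}

\subsection{A family of right ideals}
Fix a torsion-free finitely presented group $\Pi$ with unsolvable word problem \cite{CM}, with generators $a_i$ and relators $\rho_j$. Let $\Phi$ be the free group on the $a_i$ and one further letter $s$. Fix an embedding
\[
G=\Phi\times\Phi\subset\SL_2(\Z)\times\SL_2(\Z)\subset\SL_4(\Z).
\]
Following Mihailova \cite{Mih}, let $\Delta\subset G$ consist of the elements $(a_i,a_i)$, $(s,s)$ and $(\rho_j,1)$. For a word $w$ in the $a_i^{\pm1}$, put $g_w=(wsw^{-1},s)$. Let $I_w$ be the right ideal of $\Z[G]$ generated by $g_w-2$ and by the elements $\delta-1$, $\delta\in\Delta$.

\begin{lemma}\label{ideal}
If $w=1$ in $\Pi$, then $1\in I_w$. If $w\neq1$ in $\Pi$, then for every group $\mathcal G\supset G$ the right ideal $I_w\Z[\mathcal G]$ contains no nonzero element of $\Z_+[\mathcal G]$.
\end{lemma}

\begin{proof}
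If $w=1$, then $(w,1)$ and hence $g_w$ lie in $\langle\Delta\rangle$. So $g_w-1\in I_w$, and $1\in I_w$.

Suppose $w\neq1$. Let $u\mapsto\bar u$ be the map $\Phi\to\Pi$ that kills $s$. Let $\partial:\Phi\to\Z[\Pi]$ be the Fox derivative, given by $\partial s=1$, $\partial a_i=0$ and $\partial(uu')=\partial u+\bar u\,\partial u'$. Every $(u,u')$ in $G_w=\langle\Delta,g_w\rangle$ has $\bar u=\bar u'$, so $(u,u')\mapsto\partial u-\partial u'$ is a cocycle on $G_w$. It vanishes on $\Delta$ and equals $\bar w-1$ at $g_w$. Hence its values have the form $b(\bar w-1)$ with $b\in\Z[\Pi]$, and $b$ is unique because $\bar w$ has infinite order. The augmentation of $b$ is a homomorphism $\chi:G_w\to\Z$ with $\chi(\Delta)=0$ and $\chi(g_w)=1$.

Choosing coset representatives, define $\tau:\mathcal G\to(0,\infty)$ with $\tau(gx)=2^{\chi(g)}\tau(x)$ for $g\in G_w$. Its linear extension vanishes on $I_w\Z[\mathcal G]$ and is positive on every nonzero element of $\Z_+[\mathcal G]$.
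\end{proof}

\subsection{The matrices}
List the generators of $I_w$ as $r_1,\dots,r_{k-1}$. Let $\one$ be the column of $k$ ones, and put
\[
P=\tfrac1k\one\one^T,\qquad Q=I-P,\qquad v=(1,-1,0,\dots,0),\qquad v'=\Big(r_1,\dots,r_{k-1},-\sum_ir_i\Big).
\]
Let $W_1\in\Z_+[G]$ be the sum of $1$ and a finite symmetric generating set of $G$. For $W_0\in\Z_+[G]$, set $W=kW_0+1$ and
\[
A_1=B_1=W_0\one\one^T+I=WP+Q,\qquad A_2=A_1+\one v,\qquad B_2=B_1+\one v'.
\]
Choose $W_0$ so that every entry of these four matrices is at least $W_1$, coefficient by coefficient. Then increase its coefficient of $1$ until that coefficient in $W$ exceeds the sum of the others by at least two. In the $\ell^1$ norm on the rational group ring of any overgroup of $G$, this gives
\begin{equation}\label{expand}
\|W\xi\|\geq2\|\xi\|,\qquad\|\xi W\|\geq2\|\xi\|.
\end{equation}
Since $v\one=v'\one=0$, for $x\in\{1,2\}$ we have
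\begin{equation}\label{blocks}
A_x\one=B_x\one=\one W,\qquad QA_x=QB_x=Q.
\end{equation}

We record the letter $x$ in a two-dimensional torus. Let $C_x=\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$. These matrices form a uniformly hyperbolic cocycle over $\{1,2\}^\Z$. In continued fraction notation, its stable and unstable lines at time $j$ are spanned by
\[
\big(-1,[x_j;x_{j+1},\dots]\big)\qquad\text{and}\qquad\big([x_{j-1};x_{j-2},\dots],1\big).
\]
Thus the stable line determines the future and the unstable line determines the past. Also $C_x$ and $C_x^{-1}$ have operator norm less than $3$.

Let $D$ be a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ whose large eigenvalue exceeds four times the operator norm of $g^{\pm1}$, for every $g$ that occurs in the $A_x$ and $B_x$. Embed $G$ in $\mathcal G=\GL_8(\Q)$ by $g\mapsto I_2\otimes g$, and put $t=D\otimes I_4$, which commutes with $G$. Embed $\mathcal G$ in $\GL_{10}(\Q)$ as the lower diagonal block, and define
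\[
\bA=\sum_{x=1,2}(C_x\oplus t)A_x,\qquad\bB=\sum_{x=1,2}(C_x\oplus t)B_x .
\]
Each edge has a label $C_x\oplus(D\otimes g)$, and we call $x$ its \emph{letter}. Every label expands $E^u(D)\otimes\R^4$ and contracts $E^s(D)\otimes\R^4$ by a factor of at least $4$. Every ordered pair of vertices is joined by edges with both letters. So $\bA$ and $\bB$ are hyperbolic, and $X_\bA$ and $X_\bB$ are mixing. Both matrices can be computed from $w$.

\begin{prop}\label{yes}
We always have $X_\bB\preceq X_\bA$. If $w=1$ in $\Pi$, then also $X_\bA\preceq X_\bB$.
\end{prop}

\begin{proof}
If $w=1$, Lemma \ref{ideal} gives a column $c$ over $\Z[G]$ with $v'c=1$. Put $Z=Qcv$ and $F=P+Z$. Then $Z=QZQ$ and $v'Z=v$, so
\[
FA_1=WP+Z=B_1F,\qquad FA_2=WP+Z+\one v=B_2F.
\]
Hence $F\bA=\bB F$, and each $F\bA^n$ is also an intertwiner.

As in the theory of shift equivalence \cite[Section 7.3]{LM}, a large $n$ gives positivity. Since $F-I=(F-I)Q$, equation \eqref{blocks} gives
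\[
FA_{x_1}\cdots A_{x_n}=A_{x_1}\cdots A_{x_n}+(F-I).
\]
The entries of the first term are at least $W_1^n$, whose coefficient at any fixed group element tends to infinity. So for large $n$ all these matrices are nonnegative and nonzero, and hence so is $F\bA^n$. Clear denominators and apply Theorem \ref{bundle}.

The same argument works with $v$ and $v'$ exchanged. It then needs a column $c$ with $vc=1$, which always exists.
\end{proof}

\subsection{The obstruction}
Let $y\in\{1,2\}^\Z$ be given by $y_0=2$ and $y_j=1$ for $j\neq0$.

\begin{lemma}\label{sequence}
Suppose $X_\bA\preceq X_\bB$. Then there are a sequence $x\in\{1,2\}^\Z$, in which $2$ occurs a finite nonzero number of times, and nonzero matrices $F_j$ over $\Z_+[\mathcal G]$ of bounded $\ell^1$ norm, such that
\begin{equation}\label{nonstat}
F_jA_{x_j}=B_{y_j}F_{j+1}\qquad(j\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
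Theorem \ref{bundle} gives an intertwiner. Let $\Gamma$ be the graph built from it in the proof of that theorem. Every vertex lies on a bi-infinite path, along which \eqref{edge} conjugates the two cocycles by matrices from a finite set. So $\theta(\nu)$ preserves growth rates.

For both cocycles, $\R^2$ consists of the vectors whose orbits are $O(3^{|n|})$ in both time directions. The spaces $E^s(D)\otimes\R^4$ and $E^u(D)\otimes\R^4$ consist of those whose orbits are $O(4^{-|n|})$ in forward and backward time, respectively. Therefore $\theta(\nu)=\theta'(\nu)\oplus\theta''(\nu)$, with $\theta'(\nu)\in\GL_2(\Q)$ and $\theta''(\nu)\in\mathcal G$.

Choose a path in $\Gamma$ whose $\bB$-letters are $y$. Let $x$ be its sequence of $\bA$-letters, and let $\beta_j$ be the value of $\theta'$ at its $j$-th vertex. Then $\beta_jC_{x_j}=C_{y_j}\beta_{j+1}$. The stable lines of $y$ at times $j\leq0$ are all distinct, and the $\beta_j$ lie in a finite set. So $x$ is not constantly $1$. Also, products of the $C_{x_j}$ and of the $C_{y_j}$ over the same interval have uniformly comparable norms. The largest entry of such a product is the upper left one, and changing a letter from $1$ to $2$ multiplies it by at least $4/3$. So $2$ occurs only finitely often in $x$.

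We claim that the following two sets of edges of $\Gamma$ coincide:
\begin{itemize}
\item those with $\bA$-letter $x_j$ whose initial vertex has $\theta'=\beta_j$;
\item those with $\bB$-letter $y_j$ whose terminal vertex has $\theta'=\beta_{j+1}$.
\end{itemize}
An edge of the first kind extends forward to a path with $\bA$-letters $x_jx_{j+1}\cdots$. The matrix $\beta_j$ carries the stable line of the $\bB$-letters of this path to that of $x_{\geq j}$, and does the same to the stable line of $y_{\geq j}$. So these $\bB$-letters are $y_{\geq j}$, and by \eqref{edge} the edge is of the second kind. For the converse, extend backward along $y$ and use unstable lines.

Let $\tilde F_j$ be the matrix formed from the terms $\theta''(\nu)$ with $\theta'(\nu)=\beta_j$, each placed in the entry to which $\nu$ belongs. These matrices are nonzero and lie in a finite set. Summing the lower block of \eqref{edge} over the edges above gives $\tilde F_jtA_{x_j}=tB_{y_j}\tilde F_{j+1}$. Put $F_j=t^j\tilde F_jt^{-j}$.
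\end{proof}

\begin{prop}\label{no}
If $X_\bA\preceq X_\bB$, then $w=1$ in $\Pi$.
\end{prop}

\begin{proof}
Take $x$ and $F_j$ from Lemma \ref{sequence}. Multiply \eqref{nonstat} by $Q$ on the left and by $\one$ on the right. By \eqref{blocks}, $(QF_j\one)W=QF_{j+1}\one$. Boundedness and \eqref{expand} force $QF_j\one=0$. Hence $F_j\one=\one f_j$ with $0\neq f_j\in\Z_+[\mathcal G]$. Multiplying \eqref{nonstat} by $\one$ alone now gives
\begin{equation}\label{commute}
f_jW=Wf_{j+1}.
\end{equation}

Put $\xi_j=\one^TF_jv^T\in\Z[\mathcal G]$ and $\rho=kv'F_1v^T\in I_w\Z[\mathcal G]$. Multiply \eqref{nonstat} by $\one^T$ on the left and by $v^T$ on the right. Since $vv^T=2$, we get
\begin{equation}\label{recur}
\xi_j+2k(x_j-1)f_j=W\xi_{j+1}+(y_j-1)\rho .
\end{equation}
Choose $n\geq1$ with $x_j=1$ for $|j|\geq n$. For $l\geq0$ we have $\xi_{-n-l}=W^l\xi_{-n}$, so $\xi_{-n}=0$ by boundedness. We also have $\xi_n=W^l\xi_{n+l}$. By \eqref{expand} the integral elements $\xi_{n+l}$ tend to zero, so $\xi_n=0$.

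Multiply \eqref{recur} on the left by $W^{j+n}$ and sum over $-n\leq j<n$. The terms in $\xi$ cancel, and \eqref{commute} gives
\[
f_{-n}\,q(W)=W^n\rho,\qquad\text{where }q(W)=2k\sum_{j:\,x_j=2}W^{j+n}.
\]
Multiply on the right by $W^n$ and use $f_{-n}W^n=W^nf_0$. This gives $W^nf_0\,q(W)=W^n\rho W^n$. By \eqref{expand} we may cancel $W^n$ on the left, so
\[
f_0\,q(W)=\rho W^n\in I_w\Z[\mathcal G].
\]
The left side is a nonzero element of $\Z_+[\mathcal G]$. Lemma \ref{ideal} shows that $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
By Propositions \ref{yes} and \ref{no}, the mixing Smale spaces computed from $w$ always satisfy $X_\bB\preceq X_\bA$, and they satisfy $X_\bA\preceq X_\bB$ exactly when $w=1$ in $\Pi$. A decision procedure would therefore solve the word problem of $\Pi$.
\end{proof}

\section{Outlook: Low dimensions}\label{outlook}

Theorem \ref{undec} rules out an effective criterion for all Smale spaces, but we have not tried to minimize the dimension. Theorem \ref{bundle} turns the problem for bundles with fibre $\T^2$ into one about matrices over $\Z_+[\GL_2(\Q)]$, and we do not know whether that problem is decidable. Our explicit criteria also do not cover general one-dimensional solenoids of Williams or substitution tiling spaces. There, stably equivalent points need not remain so when moved along unstable paths, and the proof of Lemma \ref{slide} does not apply.

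\end{document}
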